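# Constraining Screened Modified Gravity by the Free Fall of TianQin toward the Moon

Claude

*Autonomous unpublished manuscript*

## Abstract

Screened modified gravity (SMG) comprises the scalar-tensor theories in which massive bodies hide their scalar charge. Niu et al. (2020) forecast that space-borne gravitational-wave (GW) detectors can bound the scalar background by $\phi_{\rm VEV}/M_{\rm Pl}\le7.6\times10^{-6}$ with a neutron-star inspiral in the Virgo cluster. This is nine orders of magnitude weaker than lunar laser ranging (LLR). We show that the same detector, TianQin, can surpass LLR without any astrophysical source. Its test masses are unscreened while the Earth is screened, so they fall differently toward the Moon, and the triangle is resonantly distorted. We derive the signal, its noise and its separation from the lunar tide in closed form. Fitting the orbits and the lunar mass and distance raises the error by only 3%. For an assumed acceleration noise of $10^{-12}\,{\rm m\,s^{-2}\,Hz^{-1/2}}$ at 2–7 μHz, and in the regime where the Earth and Moon are screened, the $2\sigma$ statistical forecast is $\phi_{\rm VEV}/M_{\rm Pl}\le1.3\times10^{-16}$, or $\epsilon_{\rm NS}\le6\times10^{-16}$. This is more than ten orders of magnitude below the inspiral forecast and about 25 times below LLR. For a matter coupling $\beta\lesssim3$ we find $\beta\phi_{\rm VEV}/M_{\rm Pl}\le2.5\times10^{-22}$. This improves on satellite laser ranging by four orders of magnitude for the chameleon, and by a factor of about 24 for the symmetron and dilaton.

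## 1. Introduction

General relativity (GR) has passed every precision test, but the accelerated expansion of the Universe motivates adding a light scalar field to it. A scalar coupled to matter mediates a fifth force, which must be hidden in the solar system. The chameleon (Khoury & Weltman 2004), symmetron (Hinterbichler & Khoury 2010) and dilaton (Damour & Polyakov 1994) mechanisms do so by suppressing the scalar charge of massive bodies. Screened modified gravity (SMG) treats them together (Zhang et al. 2017). Its long-range effects depend mainly on the scalar background $\phi_{\rm VEV}$ and the matter coupling $\beta$.

Gravitational-wave (GW) detectors offer new tests of these theories. Using the waveforms of Liu et al. (2018), Niu et al. (2020, hereafter N20) studied a neutron star (NS) spiralling into a black hole of $10^3$–$10^4M_\odot$ in the Virgo cluster. Their best forecast, for TianQin, was $\epsilon_{\rm NS}\le3.3\times10^{-5}$ for the screened parameter of the star, or $\phi_{\rm VEV}/M_{\rm Pl}\le7.6\times10^{-6}$. Binary pulsars and lunar laser ranging (LLR) already gave $4.4\times10^{-8}$ and $7.8\times10^{-15}$ (Zhang et al. 2019). The inspiral test is weak because an NS is very strongly screened and the dephasing is quadratic in its charge.

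Small bodies in space can be unscreened, and they then fall differently from screened ones (Khoury & Weltman 2004; Hui et al. 2009). Earth satellites have been studied for this reason (Morris 2014; Lévy et al. 2024). Feleppa et al. (2025) obtained strong limits from the perigee of LAGEOS-2 and made forecasts for orbiting clocks. Banerjee et al. (2026) applied the classical LAGEOS–Moon comparison (Fischbach & Talmadge 1999) to scalars whose charges saturate. Mota & Shaw (2007) noted that the Moon can be a better chameleon attractor than the Sun.

In this article we compare the fall of the TianQin test masses toward the Moon with that of the Earth. A difference polarizes their orbits by the mechanism of Nordtvedt (1968). The signal is proportional to the charge of the Moon, which per unit mass is $7\times10^9$ times that of an NS. The Newtonian lunar perturbations of TianQin are well studied (Zhang et al. 2021; Jiao & Zhang 2023; Ye & Zhang 2024). The difficulty is that one of them, the octupole tide, has the same frequencies as the signal and is $10^9$ times larger than the level we seek. We show that other lines in the interferometer data calibrate it. To our knowledge, this test and the resulting forecast are new.

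Section 2 gives the equation of motion, and Section 3 the response and noise of the detector. Section 4 separates the signal from the tide. Section 5 presents the constraints and compares them with other experiments, and Section 6 concludes. Two appendices treat the higher multipoles and the orbital parameters. All calculations are analytic. We set $c=\hbar=1$ in formulae, and $M_{\rm Pl}=(8\pi G)^{-1/2}$.

## 2. Free fall in screened modified gravity

The Einstein-frame action is

$$
S=\int d^4x\sqrt{-g}\left[\frac{M_{\rm Pl}^2}{2}R-\frac12(\nabla\phi)^2-V(\phi)\right]+S_m[A^2(\phi)g_{\mu\nu},\psi_m]. \tag{1}
$$

The background $\phi_{\rm VEV}$ minimizes $V+\rho_bA$ at the ambient density $\rho_b$. For the dilaton we measure $\phi$ from the minimum of $A$. As in N20, we set $A(\phi_{\rm VEV})=1$ and neglect the scalar mass in the ambient medium. We define

$$
\chi=\phi_{\rm VEV}/M_{\rm Pl},\qquad \beta=A_1M_{\rm Pl},\qquad A_1=A'(\phi_{\rm VEV}). \tag{2}
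$$

Outside a body of mass $m_a$ and radius $R_a$, the field is $\phi=\phi_{\rm VEV}-\epsilon_aM_{\rm Pl}Gm_a/r$. Inside a screened body $\phi\ll\phi_{\rm VEV}$, and matching at the surface gives

$$
\epsilon_a=\chi/\Phi_a,\qquad \Phi_a=Gm_a/R_a. \tag{3}
$$

The charge also has a ceiling. The static field equation can be written as

$$
\nabla^2\phi=[V'+\rho_bA']+(\rho-\rho_b)A'.
$$

In all three models $0\le\phi\le\phi_{\rm VEV}$ around an overdensity. On this interval the bracket is nonpositive and $A'\le A_1$. Gauss's theorem then gives $4\pi GM_{\rm Pl}\epsilon_am_a\le A_1m_a$, that is,

$$
\epsilon_a\le2\beta. \tag{4}
$$

An unscreened body barely disturbs the field and saturates this bound. We use the standard approximation $\epsilon_a=\min(2\beta,\chi/\Phi_a)$.

Two bodies attract with $G_{ab}=G(1+\epsilon_a\epsilon_b/2)$ (Zhang et al. 2019, Eqs. 5 and 6). Let $\boldsymbol r$ and $\boldsymbol D$ be the geocentric positions of a test mass T and of the Moon M. Subtracting the acceleration of the Earth E gives

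$$
\ddot{\boldsymbol r}=-\mu_E\frac{\boldsymbol r}{r^3}
+\mu_M\left[\frac{\boldsymbol D-\boldsymbol r}{|\boldsymbol D-\boldsymbol r|^3}-\frac{\boldsymbol D}{D^3}\right]
+\Delta\,\mu_M\frac{\boldsymbol D}{D^3}. \tag{5}
$$

Here $\mu_E=G_{TE}m_E$, $\mu_M=G_{TM}m_M$, and

$$
\Delta=1-\frac{G_{EM}}{G_{TM}}\simeq\frac12\epsilon_M(\epsilon_T-\epsilon_E). \tag{6}
$$

The last term of Eq. (5) is a uniform force that follows the Moon. It is absent in GR and cannot be absorbed into the masses.

Now take the test masses to be unscreened and the Earth and Moon to be screened. Section 5.1 discusses when this holds. Since $\Phi_M=3.14\times10^{-11}$ and $\Phi_E=6.96\times10^{-10}$, we have $\epsilon_E=0.045\,\epsilon_M$. Applying $\epsilon_T=2\beta\ge\epsilon_M$ twice gives

$$
\Delta\ge0.955\,\beta\epsilon_M\ge0.955\,\epsilon_M^2/2 .
$$

A limit $\Delta\le\Delta_{\max}$ therefore implies

$$
\beta\chi\le\frac{\Phi_M\Delta_{\max}}{0.955},\qquad
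\chi\le\Phi_M\sqrt{\frac{2\Delta_{\max}}{0.955}} . \tag{7}
$$

The second bound does not contain $\beta$, so it can be compared directly with N20 and with LLR.

We have neglected the depletion of the field at one body by another. The largest such effects are of relative size $R_E/D=1.7\%$ and, if the coupling depends on the field, $R_E/r=6\%$. They rescale the signal by at most about 10%.

## 3. The space-borne detector TianQin

TianQin has three drag-free satellites on a circular geocentric orbit of radius $r_0=10^8$ m, with mean motion $n=1.9965\times10^{-5}\,{\rm s^{-1}}$. It will observe in two three-month windows per year for five years (Luo et al. 2016). The normal to its plane lies at ecliptic latitude $-4.7^\circ$.

### 3.1. Response function

Satellite $j=0,1,2$ has unperturbed azimuth $\theta_j=\theta+2\pi j/3$, with $\dot\theta=n$. Under a perturbing acceleration $(f_x,f_y)$, its radial and along-track displacements obey Hill's equations (Clohessy & Wiltshire 1960),

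$$
\ddot x-2n\dot y-3n^2x=f_x,\qquad \ddot y+2n\dot x=f_y. \tag{8}
$$

Write $\partial=d/dt$ and $\mathcal D=\partial^2(\partial^2+n^2)$. Elimination gives $\mathcal Dx=\partial^2f_x+2n\partial f_y$ and $\mathcal Dy=-2n\partial f_x+(\partial^2-3n^2)f_y$. Hence

$$
\mathcal D(x+iy)=(\partial^2-2in\partial)f_x+i(\partial^2-2in\partial-3n^2)f_y. \tag{9}
$$

By the cosine rule, the arm opposite satellite $j$ changes by

$$
\delta L_j=\frac{\sqrt3}{2}(x_{j+1}+x_{j+2})+\frac12(y_{j+2}-y_{j+1}). \tag{10}
$$

Motion out of the plane does not enter at first order.

For any triple $h_j$, define $\bar h=\frac13\sum_jh_je^{-2\pi ij/3}$. Equation (10) becomes

$$
\overline{\delta L}=-\frac{\sqrt3}{2}(\bar x+i\bar y). \tag{11}
$$

This quantity contains only differences of arm lengths. Its real and imaginary parts are, up to normalization, the two Michelson outputs used for GW detection.

We work with the filtered output

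$$
z(t)=-\frac{4}{3\sqrt3\,n^2}\,e^{-i\theta}\,\mathcal D\,\overline{\delta L}. \tag{12}
$$

The operator $\mathcal D$ removes every free solution of Eq. (8). For a forcing component of angular frequency $\omega=(1+u)n$, we have $\partial^2-2in\partial=n^2(1-u^2)$. Equations (9), (11) and (12) then give

$$
z=\frac23e^{-i\theta}\left[(1-u^2)\bar f_x-i(2+u^2)\bar f_y\right]. \tag{13}
$$

Let the force be the gradient of $r_0C(t)(r/r_0)^le^{im\vartheta}$, where $\vartheta$ is the azimuth. The sum over the satellites vanishes unless $m\equiv1\pmod3$. In that case $\bar f_x=lCe^{im\theta}$ and $\bar f_y=imCe^{im\theta}$. Each Fourier component of $C$ thus produces

$$
z=\mathcal R_{lm}(u)\,C\,e^{i(m-1)\theta},\qquad
\mathcal R_{lm}(u)=\frac23\left[l+2m+(m-l)u^2\right]. \tag{14}
$$

As a check, take a static quadrupole tide in the plane, with $C=\frac38\varepsilon n^2r_0$. It produces the classical variational orbit $x=-\varepsilon r_0\cos2\theta_j$, $y=\frac{11}{8}\varepsilon r_0\sin2\theta_j$. Equations (11) and (12) give $|z|=\frac{19}{2}\varepsilon n^2r_0$, in agreement with $\mathcal R_{2,-2}(-3)=-76/3$.

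### 3.2. Noise spectrum

Each satellite follows two test masses along their sensitive axes (Fang et al. 2025). In radial and along-track components, these axes are $(-\sqrt3/2,\pm1/2)$. Let the stray accelerations $a_\pm$ along them be independent, stationary and Gaussian, with one-sided spectrum $S_a$. Then

$$
f_x=-(a_++a_-)/\sqrt3,\qquad f_y=a_+-a_- .
$$

These two components are uncorrelated, with spectra $2S_a/3$ and $2S_a$. Averaging over three satellites gives a factor $1/3$, and passing to a two-sided spectrum gives a factor $1/2$. By Eq. (13), the noise in $z$ is circular complex noise with two-sided spectrum

$$
S_z=p(u)\,S_a(|\omega|/2\pi),\qquad
p(u)=\frac4{81}\left[(1-u^2)^2+3(2+u^2)^2\right]. \tag{15}
$$

We use lines between 1.9 and 7.2 μHz, and denote by $S_0$ an upper bound on $S_a$ in this band. Readout noise is unimportant there. By Eq. (12), it would have to exceed $1\,{\rm mm\,Hz^{-1/2}}$ to compete with $S_0^{1/2}=10^{-12}\,{\rm m\,s^{-2}\,Hz^{-1/2}}$.

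This band lies below the one for which TianQin is specified, so the value of $S_0$ is an assumption. As a guide, LISA Pathfinder measured a differential acceleration noise of $6\times10^{-14}\,{\rm m\,s^{-2}\,Hz^{-1/2}}$ at 20 μHz (Armano et al. 2018). Its amplitude spectrum follows $1/f$ between 36 μHz and 1 mHz, with a thermal excess at 18 μHz (Armano et al. 2024). We consider three cases, in units of ${\rm m\,s^{-2}\,Hz^{-1/2}}$.

1. $S_0^{1/2}=7.3\times10^{-15}$. This is the TianQin model of N20, $S_a=10^{-30}(1+10^{-4}\,{\rm Hz}/f)$, evaluated at 1.9 μHz. It is optimistic and serves only for comparison.
2. $S_0^{1/2}=10^{-12}$. This is our baseline. It is about twice the noise per test mass obtained by continuing the Pathfinder value as $1/f$ to 1.9 μHz.
3. $S_0^{1/2}=10^{-11}$. This is about twice the value obtained by continuing it as $1/f^2$.

## 4. Constraining the screened modified gravity

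### 4.1. Spectrum of the lunar signal

A forecast needs only the derivatives of the signal with respect to its parameters. We evaluate them for a circular lunar orbit and at first order in the tide, whose strength is $\mu_M/(n^2D^3)=2\times10^{-4}$. A template for real data must instead integrate the full ephemeris, as in Zhang et al. (2021). We use

$$
g=\frac{\mu_M}{D^2}=3.318\times10^{-5}\,{\rm m\,s^{-2}},\qquad
q=\frac{r_0}{D}=0.2601,\qquad
v=\frac{n_M}{n}=0.1333,
$$

where $n_M=2\pi/T_M$ and $T_M=27.32$ days.

Measure azimuths from the line where the two orbital planes meet. Let $\lambda$ be the lunar phase measured from that line, and let $\kappa$ be the cosine of the mutual inclination. The lunar orbit is inclined by $5.15^\circ$ to the ecliptic, so $|\kappa|\le\sin9.85^\circ<0.18$. As a complex number, the projection of $\boldsymbol D/D$ on the detector plane is

$$
s=\cos\lambda+i\kappa\sin\lambda=\tfrac12(1+\kappa)e^{i\lambda}+\tfrac12(1-\kappa)e^{-i\lambda}. \tag{16}
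$$

The perturbation in Eq. (5) is the gradient of

$$
\Psi=gr_0\left[\Delta\frac r{r_0}P_1(\cos\gamma)+\sum_{l\ge2}q^{l-1}\left(\frac r{r_0}\right)^lP_l(\cos\gamma)\right], \tag{17}
$$

where $\cos\gamma={\rm Re}(s^*e^{i\vartheta})$. Up to $l=3$, the harmonics with $m\equiv1\pmod3$ are

$$
P_1\supset\tfrac12s^*e^{i\vartheta},\qquad
P_2\supset\tfrac38s^2e^{-2i\vartheta},\qquad
P_3\supset\tfrac3{16}(5|s|^2-4)s^*e^{i\vartheta}. \tag{18}
$$

The output is therefore a sum of lines,

$$
z=\sum_{m,k}c_{m,k}\,e^{i(m-1)\theta+ik\lambda},\qquad u=m-1+kv. \tag{19}
$$

At every order in $l$, the amplitudes $c_{m,k}$ are real, and they vanish unless $m+k$ is even. The first property follows from Eqs. (14) and (16), and the second from the parity of $P_l$.

We keep four numbers,

$$
d_1=c_{1,1}+c_{1,-1},\qquad d_3=c_{1,3}+c_{1,-3},\qquad d_\pm=c_{-2,\pm2}.
$$

The octupole terms follow from the identity

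$$
{\rm Re}\left[(5|s|^2-4)s^*\right]=-\tfrac14(1-5\kappa^2)\cos\lambda+\tfrac54(1-\kappa^2)\cos3\lambda .
$$

Inserting Eq. (18) into Eq. (14), we obtain

$$
\begin{aligned}
d_1&=g\Delta-\frac{gq^2}{32}(5-2v^2)(1-5\kappa^2)=g\left[\Delta-0.0105(1-5\kappa^2)\right],\\
d_3&=\frac{5gq^2}{32}(5-18v^2)(1-\kappa^2)=0.0495\,g(1-\kappa^2),\\
d_+&=-\frac{gq}{8}\left[1+2(3-2v)^2\right](1+\kappa)^2=-0.518\,g(1+\kappa)^2,\\
d_-&=-\frac{gq}{8}\left[1+2(3+2v)^2\right](1-\kappa)^2=-0.727\,g(1-\kappa)^2.
\end{aligned} \tag{20}
$$

Only $d_1$ contains $\Delta$, and it also contains the octupole tide. The other three numbers determine that tide. The pair $d_\pm$ gives $\kappa$ and $gq$, and $d_3$ then gives $gq^2$. Eliminating the tide leaves

$$
g\Delta=d_1+\varrho(\kappa)\,d_3,\qquad
\varrho=\frac{5-2v^2}{5(5-18v^2)}\,\frac{1-5\kappa^2}{1-\kappa^2}=0.212\,\frac{1-5\kappa^2}{1-\kappa^2}. \tag{21}
$$

The right-hand side vanishes in GR for any lunar mass, lunar distance and orbital radius. Higher multipoles change $\varrho$ by a small, calculable amount (Appendix A).

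### 4.2. Fisher information

Each observing window contains three sidereal months. We estimate the amplitudes by

$$
\hat c_{m,k}={\rm Re}\int w(t)\,z(t)\,e^{-i(m-1)\theta-ik\lambda}\,dt, \tag{22}
$$

where $w$ is the convolution of three boxes of unit area and length $T_M$, centred on the window. Its Fourier transform is ${\rm sinc}^3(\pi\nu/n_M)$, and

$$
T_w\equiv\left(\int w^2dt\right)^{-1}=\frac{20}{11}T_M .
$$

This weight separates lines of equal $m$ exactly. Leakage between the $m=1$ and $m=-2$ lines of Eq. (20) is below $10^{-5}$. The noise correlations between the estimates are at most 0.3%, and we neglect them. Each estimate has variance $S_z/(2T_w)$. Equation (15) then gives, in units of $S_0/T_w$,

$$
{\rm Var}\,d_1\le0.651,\quad {\rm Var}\,d_3\le0.726,\quad
{\rm Var}\,d_+\le7.7,\quad {\rm Var}\,d_-\le14.3. \tag{23}
$$

The map from $(\Delta,g,q,\kappa)$ to these four data is locally invertible. Inverting their Fisher matrix is therefore the same as propagating errors through Eq. (21). At the fiducial value $\Delta=0$,

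$$
g\,\delta\Delta=\delta d_1+\varrho\,\delta d_3+d_3\varrho'\,\delta\kappa,\qquad
\delta\kappa=\frac{1-\kappa^2}{4}\left(\frac{\delta d_+}{d_+}-\frac{\delta d_-}{d_-}\right). \tag{24}
$$

Here $d_3\varrho'=-0.084\,g\kappa/(1-\kappa^2)$. For $|\kappa|\le0.18$, the coefficients of $\delta d_3$, $\delta d_+$ and $\delta d_-$ are at most 0.213, 0.011 and 0.008 in magnitude.

Appendix B shows that freeing $\mu_E$, the lunar phase and all eighteen initial conditions adds less than 0.003 in the same units. Thus

$$
g^2\,{\rm Var}\,\Delta\lesssim(0.651+0.033+0.002+0.003)\frac{S_0}{T_w}=0.689\,\frac{S_0}{T_w}. \tag{25}
$$

If all other parameters were known, the coefficient would be 0.651. Fitting them raises the error by only 3%, and using more lines could only reduce it.

We fit the other parameters independently in each of the ten windows. The total effective time is $10T_w=4.29\times10^7$ s, and the mission error is

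$$
\boxed{\;\sigma_\Delta\lesssim\frac{0.83}{g}\sqrt{\frac{S_0}{10T_w}}
=3.8\times10^{-12}\left(\frac{S_0^{1/2}}{10^{-12}\,{\rm m\,s^{-2}\,Hz^{-1/2}}}\right)\;} \tag{26}
$$

## 5. Results and discussion

### 5.1. Constraints on the scalar background and the screened parameter

We set $\Delta_{\max}=2\sigma_\Delta$ in Eq. (7). As in N20, we convert between $\chi$ and $\epsilon_{\rm NS}$ with Eq. (3), taking $\Phi_{\rm NS}=0.207$.

**Table 1.** Forecast upper limits. Ours are $2\sigma$; those of N20 are $1\sigma$.

| | $\Delta$ | $\chi$ | $\epsilon_{\rm NS}$ | $\beta\chi$ |
|---|---|---|---|---|
| N20, best values | – | $7.6\times10^{-6}$ | $3.3\times10^{-5}$ | $5.4\times10^{-4}$ |
| Case 1 (formal) | $5.6\times10^{-14}$ | $1.1\times10^{-17}$ | $5\times10^{-17}$ | $1.8\times10^{-24}$ |
| **Case 2 (baseline)** | $7.6\times10^{-12}$ | $1.3\times10^{-16}$ | $6\times10^{-16}$ | $2.5\times10^{-22}$ |
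| Case 3 | $7.6\times10^{-11}$ | $4.0\times10^{-16}$ | $2\times10^{-15}$ | $2.5\times10^{-21}$ |

Each of the two signal lines changes the arm lengths by about $(3\sqrt3/8)\,g\Delta/(nn_M)$. This is 3 μm at the baseline limit.

The limits apply under three conditions.

*The Earth and Moon are screened.* The LLR bound assumes the same. If the Earth were screened, with $\epsilon_E\le\beta$, but the Moon were not, Eq. (6) would give $\Delta\ge\beta^2$. The baseline measurement would exclude this for $\beta>3\times10^{-6}$. For $\beta\ge0.19$, the Cassini limit $\beta\chi\le2.4\times10^{-11}$ already guarantees $\epsilon_E\le\beta$. Our test does not constrain weakly coupled models in which the Earth is unscreened. There the inspiral and pulsar tests remain independent.

*The spacecraft are unscreened.* A mass of $10^3$ kg and a size of 1 m give $\Phi_{\rm SC}\sim10^{-24}$. Requiring $2\beta\Phi_{\rm SC}\le0.1\chi$ gives $\chi\ge2\times10^{-23}\beta$. The baseline limit on $\beta\chi$ thus holds for $\beta\lesssim3$, and the limit on $\chi$ for $\beta\lesssim6\times10^6$.

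*The scalar range greatly exceeds $D$.* This is much weaker than the cosmological range assumed in N20.

Strictly, $\chi$ here is the ambient field at the Earth–Moon system. When converting it to $\epsilon_{\rm NS}$ or to model parameters, we follow N20 and assume one uniform background. Interplanetary matter could lower the local field. That would affect these conversions, but not the comparison with other tests in the Earth–Moon system.

### 5.2. Systematic errors

Like the forecast of N20, Eq. (26) is statistical. A systematic error matters if it falls on the lunar sidebands $n\pm n_M$. To keep each of the following at or below the baseline $\sigma_\Delta$, we estimate these requirements.

- **Oblateness.** The Moon's pull on the Earth's equatorial bulge mimics a $\Delta$ of at most $3J_2(R_E/D)^2$. An absolute error of $10^{-9}$ in $J_2$ leaves $8\times10^{-13}$.
- **Tidal bulge.** The Moon's pull on the tide it raises mimics $3k_2(m_M/m_E)(R_E/D)^5=1.4\times10^{-11}$, with Love number $k_2=0.3$. A model accurate to 10% suffices.
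- **Degree-three gravity.** Replacing $l$ by $-4$ in Eq. (14) gives $|\mathcal R|\simeq4/3$. A normalized coefficient $\bar C_3$ contributes $|C|\le0.81\bar C_3n^2r_0(R_E/r_0)^3$, so it mimics at most $0.34\,\bar C_3$. Its coherent monthly part, in the inertial frame, must be known to $10^{-11}$.
- **Forces on the test masses.** Unmodelled accelerations coherent with the sidebands must stay below about $g\sigma_\Delta\simeq10^{-16}\,{\rm m\,s^{-2}}$. The calculable control accelerations are of order $10^{-13}\,{\rm m\,s^{-2}}$ (Fang et al. 2025), so they may need modelling to 0.1%. Self-gravity must also be included in the template.

Thermal and magnetic forces that repeat every orbit lie at multiples of $n$, not on the sidebands. The weight $w$ removes the line at $n$ exactly, even if its amplitude drifts quadratically in time.

These estimates are not a complete error budget, and we have not shown that the instrument meets them. Case 1 would almost certainly be limited by systematic errors.

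### 5.3. Comparison with other observational constraints

We convert the strongest solar-system results known to us into the same variables.

For LLR, the differential acceleration of the Earth and Moon toward the Sun is $\frac12\epsilon_\odot(\epsilon_E-\epsilon_M)=-7.2\times10^{15}\chi^2$. The measured value $(-2.1\pm2.4)\times10^{-14}$ (Biskupek et al. 2021) gives $\chi\le3.1\times10^{-15}$ at $2\sigma$. This updates the limit quoted in N20.

The values of $Gm_E$ inferred from LAGEOS and from the Moon differ by a fraction of about $\beta\chi/\Phi_E$. To be generous to this test, we credit it with the full $2\times10^{-9}$ accuracy of $Gm_E$ (Petit & Luzum 2010). This gives $\beta\chi\lesssim3\times10^{-18}$ at $2\sigma$.

Feleppa et al. (2025) use the LAGEOS-2 perigee to impose $|2\delta\gamma_{\rm PPN}-\delta\beta_{\rm PPN}|/3\le2.1\times10^{-3}$ on the post-Newtonian parameters. In all three models $\delta\gamma_{\rm PPN}=-2\beta\chi/\Phi_E$. For the symmetron and dilaton, the much larger term $\delta\beta_{\rm PPN}=\beta\chi/(2\Phi_E^2)$ sets the limit. They also propose a Sagnac test at 500 km altitude, whose fractional signal is $3.7\beta\chi$. They consider precisions of $10^{-15}$ and, with future nuclear clocks, $10^{-19}$.

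**Table 2.** Other limits, and the factors by which our forecasts are tighter.

| Test | Limit | Case 2 | Case 3 |
|---|---|---|---|
| Inspiral forecast (N20) | $\chi\le7.6\times10^{-6}$ | $6\times10^{10}$ | $2\times10^{10}$ |
| Binary pulsars | $\chi\le4.4\times10^{-8}$ | $3\times10^{8}$ | $10^{8}$ |
| LLR, updated | $\chi\le3.1\times10^{-15}$ | 25 | 8 |
| Cassini (as quoted in N20) | $\beta\chi\le2.4\times10^{-11}$ | $10^{11}$ | $10^{10}$ |
| LAGEOS–Moon | $\beta\chi\lesssim3\times10^{-18}$ | $10^{4}$ | $10^{3}$ |
| Nuclear-clock Sagnac forecast | $\beta\chi\lesssim2.7\times10^{-20}$ | 100 | 10 |
| LAGEOS-2, symmetron and dilaton only | $\beta\chi\lesssim6.1\times10^{-21}$ | 24 | 2.4 |

TianQin gives the tightest entry as long as its total error, statistical and systematic, stays within about 24 times the baseline. We now apply the baseline result to specific models, with $\rho_b=10^{-42}\,{\rm GeV^4}$ as in N20.

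#### 5.3.1. Chameleon

For $V=\Lambda^4\exp(\Lambda^\alpha/\phi^\alpha)$ and $A=\exp(\beta\phi/M_{\rm Pl})$, with $\Lambda=2.24$ meV, the background is

$$
\chi=\frac{\Lambda}{M_{\rm Pl}}\left(\frac{\alpha M_{\rm Pl}\Lambda^3}{\beta\rho_b}\right)^{\frac1{1+\alpha}}
=9.2\times10^{-31}\left(2.74\times10^{25}\,\frac\alpha\beta\right)^{\frac1{1+\alpha}}. \tag{27}
$$

At $\beta=1$, a null result would require $\alpha\gtrsim2.0$. The LLR limit used in N20 gives $\alpha\ge0.58$, and the LAGEOS–Moon comparison gives $\alpha\gtrsim1.0$. At our limit the scalar range is $M_{\rm Pl}\sqrt{\chi/[(1+\alpha)\beta\rho_b]}\simeq4\times10^{12}$ m, far larger than $D$.

Laboratory experiments already exclude much of the region $\alpha\ge1$ for this potential (Burrage & Sakstein 2018). They leave open the window $0.1\lesssim\alpha\lesssim1$, $1\lesssim\beta\lesssim100$ (Feleppa et al. 2025). Throughout this window the spacecraft are unscreened and $\beta\chi\ge4.8\times10^{-18}$. TianQin would test all of it that Cassini allows, with a margin of at least $10^4$.

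For $f(R)$ gravity, $\beta=1/\sqrt6$ and $|f'(R)-1|=2\beta\chi$. The forecast for the local background is $|f'(R)-1|\le5\times10^{-22}$.

#### 5.3.2. Symmetron

Here $A=1+\phi^2/(2M^2)$, so $\beta\chi=\phi_{\rm VEV}^2/M^2$. The forecast is

$$
\phi_{\rm VEV}/M\le1.6\times10^{-11}, \tag{28}
$$

compared with $7.8\times10^{-11}$ from LAGEOS-2. The Moon is screened and the spacecraft are unscreened for $5\times10^{-12}\lesssim M/M_{\rm Pl}\lesssim8\times10^{-6}$. This range contains the one studied by Feleppa et al. (2025).

#### 5.3.3. Dilaton

For the model of N20, $\beta=\rho_{\Lambda}/\rho_b=2.51\times10^{-5}$, where $\rho_\Lambda$ is the dark-energy density, and $\chi=\beta M^2/M_{\rm Pl}^2$. The forecast is

$$
M/M_{\rm Pl}\le6.3\times10^{-7}. \tag{29}
$$

N20 quote 0.55 from inspirals and $1.8\times10^{-5}$ from LLR. The LAGEOS-2 limit corresponds to $3.1\times10^{-6}$.

## 6. Conclusion

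Inspirals test SMG poorly because compact stars are strongly screened. A geocentric GW detector offers a better test, since it places unscreened test masses around the screened Earth and near the much less screened Moon. Their anomalous fall produces two lines in the Michelson outputs. The lunar tide at these frequencies can be removed with other lines in the same data, at a cost of 3% in the error.

For our baseline noise, the forecast is $\phi_{\rm VEV}/M_{\rm Pl}\le1.3\times10^{-16}$, $\epsilon_{\rm NS}\le6\times10^{-16}$ and $\beta\phi_{\rm VEV}/M_{\rm Pl}\le2.5\times10^{-22}$. In the screened regime, this improves the forecast of N20 by more than ten orders of magnitude. It is also tighter than the LLR and satellite limits in Table 2, and remains so with ten times more noise.

The result depends on the acceleration noise at a few microhertz and on the control of forces coherent with the lunar month. Establishing both for TianQin is the next step.

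## Appendix A. Higher multipoles

The next harmonics that contribute to our four data are

$$
P_4\supset\tfrac5{32}(7|s|^2-6)s^2e^{-2i\vartheta},\qquad
P_5\supset\tfrac{15}{128}(21|s|^4-28|s|^2+8)s^*e^{i\vartheta}. \tag{A1}
$$

Their responses are $\mathcal R_{4,-2}=-4u^2$ and $\mathcal R_{5,1}=\frac23(7-4u^2)$.

At $\kappa=0$ we have $s=\cos\lambda$. The coefficient of $e^{\pm2i\lambda}$ in $7s^4-6s^2$ is $1/4$. The coefficients of $\cos\lambda$ and $\cos3\lambda$ in $21s^5-28s^3+8s$ are $1/8$ and $-7/16$. The tidal parts of $d_1$, $d_3$ and $d_\pm$ are therefore multiplied by

$$
1-0.44q^2,\qquad 1-0.30q^2,\qquad 1+0.6q^2, \tag{A2}
$$

respectively, where $q^2=0.068$. For $|\kappa|\le0.18$, Eq. (A1) gives corrections of at most about 10%.

These terms must be kept in the template, but they introduce no new parameter. In the error budget they alter only the small terms of Eq. (25), and they change $\sigma_\Delta$ by about 1% or less.

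## Appendix B. Orbital parameters

*Initial conditions.* A change of initial conditions adds a free solution. The filter $\mathcal D$ removes it, so it reaches $z$ only by modulating the tide.

Decompose the free solutions, including those out of the plane, into patterns $e^{2\pi ibj/3}$ with time dependence $e^{ihnt}$, where $b,h\in\{0,\pm1\}$. A linear drift is allowed when $h=0$. Acting on the tidal line $(m,k)$, such a term produces the pattern $m+b$ at frequency $(m+h)n+kn_M$. To fall on our lines it needs $m+b\equiv1\pmod3$ and $m+h\in\{1,-2\}$. Together these force $b=h$, so the perturbation is a change of the orbit common to all three satellites.

The common orbital parameters act as follows.

- An eccentricity moves the line $(m,k)$ to $(m\pm1,k)$. The index sum is then odd, whereas it is even for all our lines.
- Changes of radius and inclination are changes of $q$ and $\kappa$, which we have already fitted.
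- Changes of the node, the orbital phase or the lunar phase multiply $c_{m,k}$ by $1+i(m\,\delta\theta+k\,\delta\lambda)$. Since $c_{m,k}$ is real, Eq. (22) is unchanged at first order.

Only the mean motion remains. It is independent of $r_0$ because $\mu_E$ is free.

*Mean motion.* An error $\delta n$ makes the phase of the line $(-2,2)$ drift as $-2\,\delta n\,t$. In Eq. (22), replace $w$ by $\dot w$ and take the imaginary part. The result has mean $2d_+\delta n$, and its noise is uncorrelated with that of the real parts.

Since $\int\dot w^2dt=T_M^{-3}$, its variance is at most $7.7S_0/T_M^3$. Using $|d_+|\ge0.348g$, we find

$$
\frac{\sigma_n}{n_M}\le\frac{\sqrt{7.7\times20/11}}{4\pi\times0.348}\,\frac1g\sqrt{\frac{S_0}{T_w}}
\simeq\frac{0.86}{g}\sqrt{\frac{S_0}{T_w}} . \tag{B1}
$$

An error in $n$ also changes the amplitudes. The main effect comes from the factor $n^2-\omega^2$ in $\mathcal D$, and has relative size $2n\,\delta n/|\omega^2-n^2|$. Including the smaller terms of order $\delta n/n$, the relative change is below $1.5\,\delta n/n_M$ on all our lines.

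By Eq. (18), the tidal lines $(1,\pm1)$ have total absolute amplitude at most $0.020g$. The lines $(1,\pm3)$, weighted by $\varrho$, add at most $0.011g$. The lines $d_\pm$, with their weights in Eq. (24), add at most $0.008g$. The contribution to Eq. (25) is therefore at most $(1.5\times0.039\times0.86)^2<0.003$.
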